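# Proving the 6d $a$- and $c$-theorems for ADE orbi-instantons with the McKay correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain two results on the Higgs branch flows of 6d $(1,0)$ orbi-instantons that preserve the orbifold $\mathbb C^2/\Gamma$. Both apply to every ADE group $\Gamma$ and every holonomy $\Gamma\to E_8$. The first is an exact sum rule, which expresses the change of the anomaly polynomial through the character of the zero modes of an $E_8$ instanton. The second is an optimal pair of inequalities, valid above an explicit M5 charge, and in type A whenever the magnetic quivers are good. They imply that all four Weyl anomalies $a,c_1,c_2,c_3$ decrease. They also determine every monotone linear combination of the R-symmetry and gravitational anomaly coefficients, confirming for these flows a bound found numerically by Heckman and Rudelius. No computer verification is needed.

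## 1 Introduction and summary of results

### 1.1 Six-dimensional $a$-theorem

The R-symmetry and gravitational anomalies of a 6d $(1,0)$ SCFT take the form
$$I=\tfrac1{24}\left[\alpha\,c_2(R)^2+\beta\,c_2(R)p_1+\gamma\,p_1^2+\delta\,p_2\right].$$
Supersymmetry expresses the Weyl anomalies linearly in these coefficients [3, 4]. A Higgs branch flow ends on an SCFT together with $H$ free hypermultiplets. Once these are counted, $\gamma$ and $\delta$ do not change. Put
$$A:=\alpha_{\rm UV}-\alpha_{\rm IR},\qquad B:=\beta_{\rm IR}-\beta_{\rm UV}.$$
The relations of [3, 4] give the UV minus IR differences
$$\Delta a=\tfrac{16}7(A+B),\quad \Delta c_1=4A+\tfrac{14}3B,\quad \Delta c_2=4A+\tfrac{10}3B,\quad \Delta c_3=4A+6B.\tag{1.1}$$

The $a$-theorem is known for tensor branch flows [3] and for nilpotent Higgsings of long quivers [10, 11]. Further Higgsings were examined in [12]. Fazzi, Giri and Levy [1] proved it for holonomy-changing flows of A-type orbi-instantons with at least $k$ full and fractional instantons, where $\Gamma=\mathbb Z_k$. Their proof checks 62 types of minimal degeneration by computer.

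A stronger statement has been expected for longer. From a numerical sweep of classical quivers and single-node theories, Heckman and Rudelius [2] proposed that all Higgs flows satisfy $A\ge\frac{26}{11}B>0$. We prove this for orbi-instantons, including those of types D and E, whose quivers contain conformal matter.

### 1.2 ADE orbi-instantons and hierarchies of RG flows

An orbi-instanton [13] is specified by a finite group $1\ne\Gamma\subset SU(2)$ with McKay partner $G$, a holonomy $\rho:\Gamma\to E_8$, and an M5 charge $Q$. The charge is generally fractional, and we write $u:=|\Gamma|Q$. Primes denote IR data.

The vacua that keep the orbifold intact are $E_8$ instantons on $\mathbb C^2/\Gamma$, possibly with pointlike constituents. Following [1, §3.2.5], a *flow* is a nonempty composition of the following transitions. It may start from an orbi-instanton times decoupled E-strings.

- *i)* A smooth $\Gamma$-equivariant instanton on $\mathbb C^2$, of charge $\nu>0$ and with holonomies $\rho$ at infinity and $\rho'$ at the origin, takes $(\rho,u)$ to $(\rho',u-\nu)$.
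- *ii)* A decoupled rank-one E-string dissolves into 29 hypermultiplets.
- *iii)* A stack of $m$ M5-branes leaves the singularity. This lowers $Q$ by $m$ and creates a rank-$m$ E-string.
- *iv)* A decoupled E-string splits in two.

For $\Gamma=\mathbb Z_k$ the pair $(\rho,u)$ is a dominant coweight $\lambda=(k,w,-N)$ of affine $E_8$. Here $w$ is the finite part of the Kac diagram, and [5]
$$u=kN+\tfrac12\left(k^2+1-|w|^2\right).\tag{1.2}$$
In [1] the transitions *i)* are the pairs $\lambda<\mu$ in the dominance order, with $\lambda$ in the UV. We count all such pairs as transitions *i)*.

### 1.3 Strategy of proof and results

Define $Q_*=k/2$ for $\mathbb Z_k$, $Q_*=(n+1)/2$ for the binary dihedral group of order $4n\ge8$, and $Q_*=1$ for the three E-type groups.

**Theorem 1.1.** *Suppose that a flow satisfies one of the following conditions.*

- *a) $\Gamma$ is arbitrary, and the IR orbi-instanton has $Q'\ge Q_*$.*
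- *b) $\Gamma=\mathbb Z_k$, the transitions i) follow the dominance order, and $N'\ge1$.*
- *c) $\Gamma$ is binary dihedral of order $4n$. After restriction to $\mathbb Z_{2n}$ at fixed $u$, the transitions i) follow the dominance order and $N'\ge2$.*

*Then*
$$A\ge\tfrac{26}{11}\,B>0,\qquad B\ge\tfrac{11}{58}\,H.\tag{1.3}$$
*Equality holds in either bound exactly when the flow consists only of transitions ii).*

**Corollary 1.2.** *Along these flows $a,c_1,c_2,c_3$ strictly decrease, and $\Delta a\ge\frac{296}{203}H$. For each $\Gamma$, the combination $m_1\alpha+m_2\beta+m_3\gamma+m_4\delta$ strictly decreases along all of them if and only if*
$$m_1\ge0\quad\text{and}\quad 26\,m_1>11\,m_2 .$$

Case a) already contains the range treated in [1]. By [1, Lemma 3.2], that range consists of the coweights below $(k,0,0)$, and these have $Q>k/2$. Case b) adds the shorter quivers. The condition $N\ge1$ says precisely that every node of the magnetic quiver is good.

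As in [1], there are two physical inputs: the list of transitions above, and the anomaly polynomial obtained from M-theory inflow. Given these, the proof is rigorous. Case a) needs no classification of the homomorphisms $\Gamma\to E_8$ or of symplectic leaves.

The idea is that $A$ and $B$ are linear in the character of an actual representation of $\Gamma$, namely the adjoint zero modes of the instanton. A character is bounded by its dimension, and this nearly suffices for a). For b) and c) we write the anomalies as integrals of a rank function and differentiate along coroots.

### 1.4 Organization

Section 2 gives the anomaly polynomial and tests it. Section 3 derives the sum rule, and section 4 proves the theorem. The type A expansions are in appendix A, and the transitions involving E-strings are in appendix B.

## 2 Holonomies and orbi-instantons

### 2.1 The anomaly polynomial from M-theory

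In type A the anomaly polynomial was inferred from the tensor branch in [5]. Zhang [6] derived it from a fixed-point computation on the M9-wall, and [7] recovered it from a proposed R-symmetry mixing. For types D and E, tensor branch descriptions are available [14, 15]. We use the fixed-point method for general $\Gamma$, and claim no priority for the method or the resulting formula.

For $g\in\Gamma$ put $L_g=2-\operatorname{tr}g$ and $t(g)=\operatorname{tr}_{\mathbf{248}}\rho(g)$. Then $0<L_g\le4$ for $g\neq1$. Define
$$S_m=\sum_{g\ne1}L_g^{-m},\qquad T_m=\sum_{g\ne1}t(g)\,L_g^{-m}.$$
Write $c_2(R)=-r^2$. The couplings of [8, 9] are
$$I_4=\tfrac14p_1+\tfrac12r^2,\qquad I_8=\tfrac1{48}\left(p_2-\tfrac14p_1^2+r^2p_1\right),\qquad J_4=\tfrac{S_1}{4|\Gamma|}\left(p_1-4r^2\right)+\tfrac14\operatorname{Tr}F_G^2 .$$

The SCFT is surrounded by a half-sphere $S^4_+/\Gamma$. The equivariant four-form flux equals $I_4$ on its boundary and integrates to $Q$, so at the pole it equals $G_0=I_4+ur^2$. There are three contributions to the anomaly:

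- the bulk coupling $X(G_4)=\frac16G_4^3-G_4I_8$, which localizes at the pole;
- the singular locus, which gives $G_0J_4-\frac12I_{\rm vec}(G)$ [9];
- the gaugino, gravitino and dilatino on the wall, which give their equivariant index density.

The anomaly polynomial is therefore the eight-form part of
$$\frac{X(G_0)}{|\Gamma|r^2}+G_0J_4-\tfrac12I_{\rm vec}(G)+\frac{\hat A(T)}{2|\Gamma|}\sum_{g\in\Gamma}\frac{t(g)+\frac12\operatorname{ch}T-1+\cosh r\,\operatorname{tr}g}{2\cosh r-\operatorname{tr}g}.\tag{2.1}$$
By Hořava–Witten factorization [16], the $g=1$ term equals $-X(I_4)/(|\Gamma|r^2)$. It cancels the pole at $r=0$.

Set $F_G=0$, so that $I_{\rm vec}(G)=-\dim G\,\hat A(T)\cosh r$, and expand using $2\cosh r-\operatorname{tr}g=L_g+r^2+r^4/12+\cdots$. With $\kappa=|\Gamma|(\dim G-1)+1$, the result is $\gamma=7h/240$, $\delta=-h/60$, and
$$\begin{aligned}
|\Gamma|\,\alpha&=4u^3+6u^2+(3-24S_1)u+12T_3-T_2+48S_3-28S_2-4S_1+\tfrac\kappa2,\\
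|\Gamma|\,\beta&=-3u^2-\left(\tfrac52+6S_1\right)u-\tfrac12T_2+4S_2+4S_1+\tfrac\kappa4,\\
|\Gamma|\,h&=30u+\tfrac12T_1+62S_1+\tfrac\kappa2 .
\end{aligned}\tag{2.2}$$
Here $h$ is the quaternionic dimension of the Higgs branch, so $H$ is the drop in $h$.

### 2.2 Comparison with the tensor branch

For $\mathbb Z_k$, (2.2) reproduces the $a$ anomaly used in [1], including its constant term (appendix A.1).

For other groups we can compare with F-theory quivers. Let $\Omega$ be minus the intersection matrix. Let $\mathbf y$ list the dual Coxeter numbers, with 1 for an empty node, and let $\mathbf b$ have entries $2-\Omega_{ii}$. Then [9]
$$\alpha=n_T-n_V+12\,\mathbf y\Omega^{-1}\mathbf y,\qquad \beta=\tfrac12(n_T-n_V)-6\,\mathbf y\Omega^{-1}\mathbf b,\qquad h=29n_T+n_H-n_V .$$
The charge is fixed independently by the coefficient of $c_2(R)\operatorname{Tr}F_G^2$, which in (2.1) is $-(2u+1-h^\vee_G)/8$.

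| Quiver | $u$ | $n_T,n_V,n_H$ | $\mathbf y\Omega^{-1}\mathbf y,\ \mathbf y\Omega^{-1}\mathbf b$ | $(\alpha,\beta,h)$ |
|---|---|---|---|---|
| $[E_8]\,1\,2\,2\,3\,1\,[SO(8)]$ | $25/2$ | $5,17,8$ | $103,\ 17$ | $(1224,-108,136)$ |
| $[SO(16)]\,\overset{\mathfrak{usp}(4)}1\,\overset{\mathfrak{so}(7)}3\,1\,[SO(8)]$ | $25/2$ | $3,31,48$ | $91,\ 13$ | $(1064,-92,104)$ |
| $[E_8]\,1\,2\,2\,3\,1\,5\,1\,3\,1\,[E_6]$ | $73/2$ | $9,77,8$ | $755,\ 49$ | $(8992,-328,192)$ |
| $[E_7]\,1\,2\,3\,1\,5\,1\,3\,1\,[E_6]$ | $71/2$ | $8,77,8$ | $678,\ 44$ | $(8067,-\frac{597}2,163)$ |

Unlabelled curves carry their minimal algebras. Rows one and three have trivial holonomy. In row two, $t=-8$ on four elements of order four and $t=248$ on the rest. In row four, $\Gamma\subset SU(2)\subset E_8$ and $t=248-60L_g+L_g^2$.

The sums $(S_1,S_2,S_3)$ are $(\frac{13}4,\frac{25}{16},\frac{49}{64})$ for $D_4$ and $(\frac{167}{12},\frac{1505}{144},\frac{15659}{1728})$ for $E_6$. Substituting them in (2.2) gives all twelve numbers in the last column.

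## 3 Instanton zero modes and the sum rule

**Lemma 3.1.** *For each transition i) there is a representation $V$ of $\Gamma$ with*
$$\dim V=60\nu,\qquad t(g)-t'(g)=L_g\,\chi_V(g).$$

*Proof.* For an instanton, apply the equivariant ADHM construction [17] to the adjoint bundle. Its space of zero modes $V$ has dimension $2h^\vee_{E_8}\nu=60\nu$. The fibre at the origin is the cohomology of the monad
$$V\to(V\otimes\mathbb C^2)\oplus\operatorname{ad}\rho\to V,$$
whose first map is injective and whose second map is surjective. Taking characters gives the claim.

For a pair $\lambda<\mu$ we construct $V$ directly. The claim is additive, so we may assume that the degeneration is minimal. By Roy's theorem [1, Thm. 3.1], $\mu=\lambda+\tau^\vee$ for a positive real root $\tau$ with $m:=\lambda(\tau)\ge0$. Equation (1.2) then gives $\nu=m+1$.

Let $\bar\tau$ be the finite part of $\tau$. Pair each of the 56 roots $\phi$ satisfying $\phi(\bar\tau^\vee)=1$ with $\phi-\bar\tau$. The $\mathbb Z_k$ weights of such a pair change from $(j,j-m)$ to $(j+1,j-m-1)$. Those of $\pm\bar\tau$ change from $(m,-m)$ to $(m+2,-m-2)$, and all other weights are unchanged.

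For $i\le j$ we have
$$\zeta^j+\zeta^i-\zeta^{j+1}-\zeta^{i-1}=(2-\zeta-\zeta^{-1})(\zeta^i+\dots+\zeta^j).$$
Apply this once to each of the 56 pairs and twice to $\pm\bar\tau$. This produces a representation of dimension $56(m+1)+(2m+1)+(2m+3)=60\nu$. ∎

The lemma gives $T_m-T'_m=\sum_{g\ne1}\chi_V(g)L_g^{1-m}$. Inserting this in (2.2) proves the following.

**Corollary 3.2 (sum rule).** *Along a transition i),*
$$\begin{aligned}
|\Gamma|A&=\nu\left[4(u^2+uu'+u'^2)+6(u+u')+3-24S_1\right]+\sum_{g\ne1}\chi_V(g)\left(\frac{12}{L_g^2}-\frac1{L_g}\right),\\
|\Gamma|B&=\nu\left[3(u+u')+\tfrac52+6S_1\right]+\frac12\sum_{g\ne1}\frac{\chi_V(g)}{L_g},\\
H&=\tfrac12\dim V^\Gamma .
\end{aligned}$$
*In particular $0\le H\le30\nu$.*

## 4 Proving the theorem

We will show that every transition *i)* satisfies the stronger bounds
$$A>4B,\qquad B>H/5.\tag{4.1}$$

### 4.1 Arbitrary $\Gamma$ and the McKay graph

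Let $\chi_j$ be the irreducible characters of $\Gamma$, of dimensions $d_j$, with $\chi_0$ trivial. Define
$$z_j=\frac1{|\Gamma|d_j}\sum_{g\ne1}\frac{\chi_j(g)}{L_g},\qquad \theta=z_0-\min_jz_j,\qquad K=720S_2-132S_1 .$$
The McKay relation $L_g\chi_j=2\chi_j-\sum_{i\sim j}\chi_i$ gives
$$\sum_{i\sim j}d_id_j(z_j-z_i)=\delta_{j0}-d_j^2/|\Gamma| .$$
For $\mathbb Z_k$ the solution is $z_0-z_j=j(k-j)/2k$. For the other groups the graph is a tree. Along an edge $i\to j$ directed away from node 0, $z$ drops by $\sum_l d_l^2/(|\Gamma|d_id_j)$, where $l$ runs over $j$ and the nodes beyond it. For example, in type $E_8$,
$$120\,\theta=\tfrac{119}2+\tfrac{115}6+\tfrac{106}{12}+\tfrac{90}{20}+\tfrac{65}{30}+\tfrac{20}{24}+\tfrac48=\tfrac{191}2 .$$

The sums $S_m$ for $\mathbb Z_k$ are recalled in appendix A.1. The binary dihedral group consists of $\mathbb Z_{2n}$ and $2n$ further elements with $L_g=2$. In type E the values of $L_g$, with multiplicities in brackets, are:

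- $E_6$: $1\,[8],\ 2\,[6],\ 3\,[8],\ 4\,[1]$;
- $E_7$: $1\,[8],\ 2\,[18],\ 3\,[8],\ 4\,[1],\ 2\pm\sqrt2\ [6\text{ each}]$;
- $E_8$: $1\,[20],\ 2\,[30],\ 3\,[20],\ 4\,[1],\ \frac{3\pm\sqrt5}2\text{ and }\frac{5\pm\sqrt5}2\ [12\text{ each}]$.

This gives the following table. Note that $\theta\ge\frac14$ throughout.

| Type | Order | $12S_1$ | $K$ | $\theta$ |
|---|---|---|---|---|
| $A_{k-1}$ | $k$ | $k^2-1$ | $k^4-k^2$ | $\lfloor k^2/4\rfloor/2k$ |
| $D_{n+2}$ | $4n$ | $4n^2+12n-1$ | $16n^4-4n^2+228n$ | $(n+2)/8$ |
| $E_6$ | 24 | 167 | 5688 | $2/3$ |
| $E_7$ | 48 | 383 | 18432 | $3/4$ |
| $E_8$ | 120 | 1079 | 75240 | $191/240$ |

**Lemma 4.1.** *If $u'\ge\frac12$, then*
$$|\Gamma|(A-4B)\ge\nu\left[12u'(u'-1)-7-K\right],\qquad B-\frac H5\ge\nu\left[6Q'+\frac{36S_1}{|\Gamma|}-30\,\theta\right].$$

*Proof.* The sum rule gives
$$|\Gamma|(A-4B)=\nu\left[4(u^2+uu'+u'^2)-6(u+u')-7-48S_1\right]+3\sum_{g\ne1}\chi_V(g)\frac{4-L_g}{L_g^2}.$$
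The bracket increases with $u$ for $u\ge u'\ge\frac12$. The weights $4-L_g$ are non-negative and $|\chi_V|\le60\nu$, so the last term is at least $-\nu(720S_2-180S_1)$. This proves the first bound.

Let $V_j\ge0$ be the multiplicities in $V$, so that $\sum_jd_jV_j=60\nu$. Then
$$B-\frac H5=\frac\nu{|\Gamma|}\left[3(u+u')+\tfrac52+6S_1\right]+\frac12\sum_jd_jV_j\left(z_j-\tfrac15\delta_{j0}\right).$$
Since $\theta>\frac15$, each factor $z_j-\frac15\delta_{j0}$ is at least $z_0-\theta$. Finally $z_0=S_1/|\Gamma|$, which gives the second bound. ∎

**Corollary 4.2.** *The bounds (4.1) hold whenever $Q'\ge Q_*$.*

*Proof.* Both brackets in Lemma 4.1 increase with $Q'$, so take $Q'=Q_*$.

In type A the first bracket is $(2k^2-7)(k^2+1)$ and the second is at least $9k/4-3/k$. Both are positive for $k\ge2$.

In type D we have $u'=2n(n+1)$, so $12u'(u'-1)\ge48n^4+48n^3>K+7$ for $n\ge2$. The second bracket is $9n/4+9/2-3/(4n)>0$.

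In type E the values of $12u'(u'-1)-7$ are $6617$, $27065$ and $171353$, and each exceeds the corresponding $K$. The second bracket exceeds 6 in all three cases. ∎

### 4.2 Short quivers and the rank function

Take $\Gamma=\mathbb Z_k$. We allow $N$ to be real and the Kac labels $n_i$ to be non-negative reals. Introduce coordinates $x_1\ge\dots\ge x_7\ge|x_8|$ by
$$n_i=x_i-x_{i+1}\ \ (i\le6),\qquad n_{3'}=x_7-x_8,\qquad n_{4'}=x_7+x_8,\qquad 2n_{2'}=k-\textstyle\sum_ax_a .$$
In an orthonormal basis, $w=(k-x_1,x_2,\dots,x_8)$. Put $\ell=N+x_1$ and $v=u-\frac12=k\ell-\frac12\sum_a x_a^2$. With $(y)_+=\max(y,0)$, define
$$f(y)=k-\sum_a\big(|x_a|-y\big)_+,\qquad W(y)=\int_0^yf .$$
For $x_8\ge0$, $f$ is a continuous version of the rank function of the quiver, with kinks at the eight D8-branes. Rank functions were used at large $N$ in [18]. Here they give exact formulas.

**Lemma 4.3.** *For $N\ge0$, and up to terms depending only on $k$,*
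$$\alpha=P_5+4P_3-4kv+\tfrac7{15}h,\qquad -\beta=P_3+\tfrac16h,$$
*where*
$$P_5=12\int_0^\ell W^2,\qquad P_3=\int_0^\ell\left(6W+\tfrac12f^2\right).$$
*Both $P_5$ and $P_3$ are polynomials in $(x,\ell)$, for either sign of $x_8$.*

The proof is in appendix A.2. Let $\partial_i$ be minus the derivative along $\lambda+t\alpha_i^\vee$. Equation (1.2) gives $\partial_iv=n_i$.

**Lemma 4.4.** *For $N\ge0$ and every node $i$,*
$$\partial_iP_5\ge12kN^2n_i,\qquad \partial_iP_3\ge6Nn_i .$$

*Proof.* By continuity we may work in the interior, with $x_8\neq0$. Put $\xi=|x_8|$. On $[0,\xi]$ we have $f=f(0)+8y$. Here $f(0)=2n_{2'}$ if $x_8>0$, and $f(0)=2n_{2'}-2\xi$ if $x_8<0$. In both cases $f(0)\ge-2\xi$, so
$$\int_0^\xi f\ge2\xi^2,\qquad \int_0^\xi yW\ge\tfrac13\xi^4,\qquad f,W\ge0\ \text{ on }[\xi,\ell].\tag{4.2}$$
Since $f=k$ beyond $x_1$, we also have $\int_{x_1}^\ell W\ge kN^2/2$.

Suppose first that $i\ne2'$. Then $\ell$ is fixed. For $i\le6$ the pair $(x_i,x_{i+1})$ moves by $(t,-t)$. For $i=3'$ and $i=4'$ the pair $(x_7,x_8)$ moves by $(t,-t)$ and $(t,t)$ respectively.

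In each case $\eta=\partial_if$ is a non-negative step function. It is constant on $[0,\xi]$, is supported in $[0,x_1]$, and has integral $n_i$. With $E(y)=\int_0^y\eta$,
$$\partial_iP_5=24\int_0^\ell WE,\qquad \partial_iP_3=\int_0^\ell(6E+f\eta).$$
By (4.2), the interval $[0,x_1]$ contributes non-negatively to both integrals. On $[x_1,\ell]$ we have $E=n_i$, which gives the two bounds.

For $i=2'$, all $x_a$ and $\ell$ decrease by $t/2$. When $x_8>0$ this replaces $f(y)$ by $f(y+t/2)$, so
$$\partial_{2'}P_5=24n_{2'}\int_0^\ell W,\qquad \partial_{2'}P_3=6n_{2'}\ell+n_{2'}^2 .$$
These polynomial identities continue to $x_8<0$. By (A.3), the only change is that $\int_0^\ell W$ becomes $\int_0^\ell W-\xi^3/3$. In that region $\int_0^\xi W=n_{2'}\xi^2+\xi^3/3$. Hence $\partial_{2'}P_5\ge24n_{2'}\int_{x_1}^\ell W$ for both signs of $x_8$, and the bounds follow. ∎

**Corollary 4.5.** *If $\lambda<\mu$ and $N'\ge0$, then*
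$$A-4B\ge(12kN'^2-4k-6)\,\nu,\qquad B\ge6N'\nu+\tfrac16H .$$
*In particular (4.1) holds for $N'\ge1$.*

*Proof.* The segment from $\lambda$ to $\mu$ stays dominant and has $N\ge N'$. Its direction is a non-negative combination of simple coroots. Integrating Lemma 4.4 gives $\Delta P_5\ge12kN'^2\nu$ and $\Delta P_3\ge6N'\nu$.

By Lemma 4.3, $A-4B=\Delta P_5-4k\nu-H/5$ and $B=\Delta P_3+H/6$. Now use $H\le30\nu$. ∎

The condition $N'\ge1$ cannot be relaxed to $N'\ge0$. For even $k\ge4$, consider the formal degeneration at $N=N'=0$ from $x=(\frac12,\dots,\frac12)$ to $x=0$. It has $H=1$, and Lemma 4.3 gives $A=-2B=-(k-2)(k+1)/2$.

**Corollary 4.6.** *The bounds (4.1) hold under condition c).*

*Proof.* Put $k=2n$. Let $A_Z,B_Z,H_Z$ be the values of the sum rule for the restriction to $\mathbb Z_k$. Let $Y$ be the average of $\chi_V$ over the other coset, on which $L_g=2$. Splitting the sums in Corollary 3.2 gives
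$$A=\tfrac12A_Z-6\nu+\tfrac54Y,\qquad B=\tfrac12B_Z+\tfrac32\nu+\tfrac18Y,\qquad Y=4H-2H_Z .$$
Using Corollary 4.5, $H\ge0$ and $H_Z\le30\nu$, we obtain
$$A-4B\ge(6kN'^2-2k-60)\,\nu,\qquad B-H/5\ge\left(3N'-\tfrac72\right)\nu .$$
Both are positive for $k\ge4$ and $N'\ge2$. ∎

### 4.3 Finalizing the proof

The quantities $A,B,H$ are additive under composition of transitions. The charge $Q$ never increases along a flow, and in cases b) and c) neither does $N$. A hypothesis on the IR endpoint therefore holds at every intermediate step.

Transitions *i)* satisfy (4.1) by Corollaries 4.2, 4.5 and 4.6. Transitions *iii)* and *iv)* satisfy it by Lemma B.1. The hypothesis $u'\ge\frac12$ of that lemma is clear in case a), and in cases b) and c) it follows from $v=W(\ell)\ge0$. Transition *ii)* has $(A,B,H)=(13,\frac{11}2,29)$, which saturates both bounds in (1.3). Since $4>\frac{26}{11}$ and $\frac15>\frac{11}{58}$, Theorem 1.1 follows.

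The first part of Corollary 1.2 now follows from (1.1). A general combination changes by $m_1A-m_2B$, and by (1.3) this is positive under the stated conditions. Conversely, transition *ii)* forces $26m_1>11m_2$. Separating one M5-brane at large $Q$ gives $A/B\to\infty$ by (B.1), which forces $m_1\ge0$. ∎

## 5 Conclusions

The decrease of $a$ along orbi-instanton flows is one consequence of the sharper inequalities (1.3). These hold for every ADE group, and only the rank-one E-string saturates them. Positivity comes from the multiplicities of the instanton zero modes. This is why types D and E can be treated without knowing their Hasse diagrams.

Two families of flows remain outside the theorem. The first consists of the Higgsings that break the flavor symmetry $G$, including those that change $\Gamma$. The second consists of the flows ending at charges too small for a), b) or c). The sum rule is still an identity there, but we have not proved that it has a definite sign.

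## Appendix A. Expansions in type A

### A.1 Bernoulli polynomials

We write $\simeq$ for equality up to terms depending only on $k$. For even $m$ define
$$\Phi_m=\frac{k^{m-1}}{m!}\sum_\phi\mathsf B_m\big(\{\phi(w)/k\}\big),$$
where $\mathsf B_m$ is the Bernoulli polynomial, braces denote the fractional part, and $\phi$ runs over the 248 adjoint weights. For $\zeta=e^{2\pi i/k}$ and $0\le j\le k$,
$$\frac1k\sum_{l=0}^{k-1}\frac{\zeta^{lj}}{2\cosh r-\zeta^l-\zeta^{-l}}=\frac{\cosh\big((k/2-j)r\big)}{2\sinh r\,\sinh(kr/2)} .\tag{A.1}$$
Summed over the weights, the right side becomes $\sum_m\Phi_mr^{m-1}/\sinh r$. Comparing powers of $r$ gives
$$T_1/k\simeq\Phi_2,\qquad T_2/k\simeq\tfrac16\Phi_2-\Phi_4,\qquad (12T_3-T_2)/k\simeq12\Phi_6-2\Phi_4+\tfrac7{30}\Phi_2 .$$
Substituting $u=v+\frac12$ in (2.2) gives $h\simeq30v/k+\Phi_2/2$. It also gives the two relations of Lemma 4.3, with
$$P_5\simeq\frac{4v^3}k+12\Phi_6,\qquad P_3\simeq\frac{3v^2}k+\frac{kv}2-\frac{\Phi_4}2 .\tag{A.2}$$

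To compare with [1], put $F_m=\sum_{\phi>0}\phi(w)^m$. The $E_8$ identities $F_2=30|w|^2$, $F_4=18|w|^4$ and $F_6=15|w|^6$ give
$$\Phi_2\simeq\tfrac{30|w|^2}k-F_1,\qquad \Phi_4\simeq\tfrac{3|w|^4}{2k}+\tfrac{5k|w|^2}2-\tfrac{F_3}6,\qquad \Phi_6\simeq\tfrac{|w|^6}{24k}+\tfrac{k|w|^4}8-\tfrac{k^3|w|^2}{24}-\tfrac{F_5}{120}.$$
Then $a\simeq\frac{16}7(P_5+5P_3-4kv)+\frac32h$ reproduces every $N$- and $w$-dependent term in [1, §5.1].

For the constant term, (A.1) at $j=0$ gives
$$S_1=\tfrac{k^2-1}{12},\qquad S_2=\tfrac{(k^2-1)(k^2+11)}{720},\qquad S_3=\tfrac{(k^2-1)(2k^4+23k^2+191)}{60480}.$$
At $N=0$ and $w=0$, (2.2) then yields $420a=576k^5+3680k^3+251k^2+14415k-502$, again as in [1].

### A.2 Proof of Lemma 4.3

Modulo $k$, the 112 integral roots take the values $\pm x_a\pm x_b$ on $w$. The 128 spinor roots take the values $k/2+s\cdot x$, where $s\in\{\pm\frac12\}^8$ has an even number of minus signs. Dominance gives $0\le x_a\pm x_b\le k$ for $a<b$, and $|s\cdot x|\le k/2$. Hence (A.1) yields
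$$\begin{aligned}\sum_m\Phi_mr^{m-1}={}&\coth\frac{kr}2\Big[4+2\sum_{a<b}\cosh rx_a\cosh rx_b\Big]+\frac{64\prod_a\cosh(rx_a/2)}{\sinh(kr/2)}\\&-2\sum_{a<b}\sinh rx_a\cosh rx_b+O(r^7).\end{aligned}$$
The omitted term is proportional to $\prod_a\sinh(rx_a/2)$ and does not affect $\Phi_4$ or $\Phi_6$. These two are therefore polynomials that are even in $x_8$. The integrals in Lemma 4.3 are also even in $x_8$, so we may assume $x_8\ge0$.

Define
$$q_j=\sum_a|x_a|^j,\qquad M_3=\sum_{a<b}\left(\tfrac13x_a^3+x_ax_b^2\right),\qquad M_5=\sum_{a<b}\left(x_a^5+10x_a^3x_b^2+5x_ax_b^4\right).$$
The coefficients of $r^3$ and $r^5$ are
$$\Phi_4\simeq\frac{3q_2^2}{2k}+\frac{kq_2}2-M_3,\qquad \Phi_6\simeq\frac{q_2^3}{24k}+\frac{kq_4}{12}-\frac{M_5}{60}.$$

On the other side, $W=ky-\frac12q_2+\frac12\sum_a(x_a-y)_+^2$. We integrate using $\sum_{a<b}(x_a^j+x_b^j)=7q_j$ and, for $a<b$,
$$\int_0^{x_b}(x_a-y)^2(x_b-y)^2\,dy=\tfrac13x_a^2x_b^3-\tfrac16x_ax_b^4+\tfrac1{30}x_b^5 .$$
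The result is
$$\begin{gathered}\int_0^\ell W=\frac{4v^2-q_2^2}{8k}+\frac{q_3}6,\qquad \int_0^\ell f^2=kv-\frac{kq_2}2-2q_3+M_3,\\ 12\int_0^\ell W^2=\frac{4v^3}k+\frac{q_2^3}{2k}+kq_4-\frac{M_5}5 .\end{gathered}\tag{A.3}$$
These agree with (A.2), which proves the lemma. ∎

## Appendix B. Proving the theorem for decoupled systems

The interacting rank-$m$ E-string has $\alpha=4m^3+6m^2+3m$, $\beta=-3m^2-\frac52m$ and $h=30m-1$ [8]. Setting $m=1$ gives the values quoted for transition *ii)*.

**Lemma B.1.** *Transitions iii) with $u'\ge\frac12$, and all transitions iv), satisfy (4.1).*

*Proof.* For *iii)*, (2.2) gives $H=1$ and
$$\begin{aligned}A/m&=12u'(u'+|\Gamma|m+1)+4(|\Gamma|^2-1)m^2+6(|\Gamma|-1)m-24S_1,\\ B/m&=6u'+3(|\Gamma|-1)m+6S_1 .\end{aligned}\tag{B.1}$$
Thus $B\ge3>H/5$. The table in section 4.1 shows that $12S_1\le|\Gamma|^2-1$, so
$$(A-4B)/m\ge12u'(u'+|\Gamma|m-1)-6(|\Gamma|-1)m\ge6m-3>0 .$$

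For *iv)*, a splitting into ranks $p$ and $q$ has $A=12pq(p+q+1)$, $B=6pq$ and $H=1$. Hence $A\ge6B$ and $B\ge6$. ∎
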